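\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}

\title{A short derivation of the conjugate prior on the cell probabilities of a hierarchical log-linear model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A prior for a contingency table can be expressed through the log-linear parameters or through the cell probabilities. For the conjugate prior of a hierarchical log-linear model, Liu and Massam (2006) found that the second expression is a product of Dirichlet type divided by a factor $K$. We give a short proof of their theorem. When the table is not required to sum to one, $K$ is the derivative of its total with respect to its baseline entry, and the Jacobian splits into three factors which can be read off directly. The argument covers all hierarchical models and any numbers of levels at once. It also shows that the change of variables has at most two branches, and that the formula must be taken in absolute value and summed over them. Both branches are present for every graphical model other than the saturated one.

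\vspace{.3cm}
\noindent Keywords: contingency table, hierarchical log-linear model, conjugate prior, Jacobian.

\vspace{.3cm}
\noindent AMS 2020 Subject classifications. Primary 62H17; Secondary 62E15, 62F15.
\end{abstract}

\section{Introduction}

Suppose that individuals are cross-classified by a finite set $V$ of discrete variables, that the counts are multinomial, and that the cell probabilities obey a hierarchical log-linear model. Graphical models, which are defined by an undirected graph $G$ on $V$, are the best known special case. Two vectors are used to describe such a model: the vector $\theta$ of log-linear parameters, and the vector $p$ of so-called free cell probabilities, which has one entry for each entry of $\theta$.

For decomposable graphs, Dawid and Lauritzen (1993) introduced a conjugate prior on the probabilities, the hyper Dirichlet. For a general model, the construction of Diaconis and Ylvisaker (1979) gives a conjugate prior on $\theta$. The main result of Liu and Massam (2006), stated as their Theorem 4.1 for graphical models and their Theorem 4.2 for hierarchical models, is the expression of this prior in terms of $p$. An expanded version of that work was published as Massam, Liu and Dobra (2009), and we know of no later proof. Our comparisons and statement numbers refer to the 2006 text, as we have not seen the appendix of the published version.

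The difficulty lies in the Jacobian of $\theta\mapsto p$. Liu and Massam, who write the calculation for binary data, compute three kinds of partial derivatives and transform the resulting matrix by inclusion--exclusion on its rows. They then apply the determinant formula for a rank one perturbation, rearrange a triple sum, and recognize its coefficients as the column sums of an auxiliary matrix.

Our purpose is to show that this calculation can be avoided. We let the total $t$ of the table vary, write $z$ for its baseline entry and $x$ for its free entries, and change coordinates in three steps:
\[
(t,\theta)\longmapsto(z,\theta)\longmapsto(z,x)\longmapsto(t,x).
\]
Each step is triangular, and the three Jacobians are exactly the three factors in the answer. Freeing the total is an old device. It underlies the gamma representation of the Dirichlet distribution and the passage between Poisson and multinomial sampling (Birch, 1963; Baker, 1994). Our contribution is its use for this Jacobian, and the resulting identification of the factor $K$ of Liu and Massam with $\partial t/\partial z$.

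The printed statements need two corrections, neither of which restricts the model or the hyperparameters. First, $p$ need not determine $\theta$, and $K$ can be negative. We prove the formula of their Theorem 4.1 as it stands, as the quotient of the prior by the signed Jacobian. We also obtain the actual distribution of $p$, by taking absolute values and adding at most two terms. Second, the factor $K$ printed in their Theorem 4.2 must be divided by the baseline probability.

In \S2 we fix the notation and express the total of a table as a function of $z$ and $x$. In \S3 we recall the prior on $\theta$ and check that it is proper. The two theorems are proved in \S4, a classical count on graphs being left to the Appendix. In \S5, which is not needed for the proof, we determine when the second term is present.

\section{The log-linear model}

\subsection{The parametrization}

We index the parameters by cells, as do Letac and Massam (2012). Each variable $\gamma\in V$ has a finite set $\cI_\gamma$ of at least two levels, one of which is called $0$. The set of cells is $\cI=\prod_{\gamma\in V}\cI_\gamma$, and the baseline cell $(0,\ldots,0)$ is also written $0$. For $i\in\cI$ let
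\[
S(i)=\{\gamma\in V: i_\gamma\neq0\},\qquad |i|=|S(i)|.
\]
We write $j\preceq i$ if $j$ is obtained from $i$ by setting some coordinates, possibly none, to $0$. The cells $j\preceq i$ correspond one to one to the subsets of $S(i)$.

A hierarchical model is given by a nonempty family $\cD$ of nonempty subsets of $V$ which contains the nonempty subsets of each of its members. For the graphical model of $G$, this is the family of nonempty complete sets. Let $J=\{j\in\cI:S(j)\in\cD\}$. For $\theta\in\R^J$, the probability $P_\theta(i)$ of the cell $i$ is defined by
\begin{equation}\label{model}
w_\theta(i)=\exp\sum_{j\in J,\;j\preceq i}\theta_j,\qquad
L(\theta)=\sum_{i\in\cI}w_\theta(i),\qquad
P_\theta(i)=\frac{w_\theta(i)}{L(\theta)}.
\end{equation}
The baseline probability and the free cell probabilities are
\[
p_\emptyset=P_\theta(0)=1/L(\theta),\qquad p=(p_j,\;j\in J)\quad\text{with}\quad p_j=P_\theta(j).
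\]
If $j$ has support $D$, then $\theta_j$ and $p_j$ are the $\theta_D(j_D)$ and $p(j_D,i^*_{D^c})$ of Liu and Massam. Their formulas involve the integers
\begin{equation}\label{a}
a(H)=-1+\sum_{D\in\cD,\;D\subseteq H}(-1)^{|D|-1},\qquad H\subseteq V.
\end{equation}
In particular $a(\emptyset)=-1$.

\subsection{Tables with an arbitrary total}

For $z>0$ and $\theta\in\R^J$, consider the table $zw_\theta$. Its baseline entry is $z$, and its entries in the cells of $J$ are
\begin{equation}\label{x}
x_j=z\exp\sum_{k\in J,\;k\preceq j}\theta_k,\qquad j\in J.
\end{equation}
Since all nonempty subsets of $S(j)$ belong to $\cD$, M\"obius inversion shows that these equations are equivalent to
\begin{equation}\label{mobius}
\theta_j=(-1)^{|j|}\log z+\sum_{k\in J,\;k\preceq j}(-1)^{|j|-|k|}\log x_k,\qquad j\in J.
\end{equation}
Thus $(z,x)$, ranging over $(0,\infty)\times(0,\infty)^J$, is a system of coordinates for these tables. The tables with total $1$ are the $P_\theta$, and $P_\theta$ has coordinates $(p_\emptyset,p)$.

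\begin{lemma}\label{total}
There are smooth positive functions $c_i$ such that the total of the table with coordinates $(z,x)$ is
\begin{equation}\label{T}
T(z,x)=\sum_{i\in\cI}c_i(x)\,z^{-a(S(i))},
\end{equation}
the term indexed by $i$ being the entry in the cell $i$. Consequently $T$ is convex in $z$, and
\begin{equation}\label{K}
K(\theta):=\frac{\partial T}{\partial z}(p_\emptyset,p)=-\frac1{p_\emptyset}\sum_{i\in\cI}a(S(i))\,P_\theta(i).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{mobius}, $e^{\theta_j}$ is $z^{(-1)^{|j|}}$ times a product of powers of the $x_k$. The exponent of $z$ in $zw_\theta(i)$ is therefore $1+\sum_{j\in J,\,j\preceq i}(-1)^{|j|}=-a(S(i))$. Every integer power of $z$ is convex on $(0,\infty)$, and differentiating \eqref{T} gives \eqref{K}.
\end{proof}

\subsection{An example}

Take binary variables on the four-cycle with edges $12,23,34,14$, and name each cell by its support. Then $a(\emptyset)=a(1234)=-1$ and $a(13)=a(24)=1$, and $a$ vanishes on the other subsets. With $c(x)$ collecting the entries which do not involve $z$,
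\[
T(z,x)=z+\frac{x_1x_3+x_2x_4}{z}+z\,\frac{x_{12}x_{23}x_{34}x_{14}}{x_1x_2x_3x_4}+c(x).
\]
One differentiation gives the factor found in \S4.2 of Liu and Massam (2006):
\[
K=1-\frac{p_1p_3+p_2p_4}{p_\emptyset^2}+\frac{p_{12}p_{23}p_{34}p_{14}}{p_1p_2p_3p_4}.
\]

\section{The conjugate prior for $\theta$}

The Diaconis--Ylvisaker prior with hyperparameters $s\in\R^J$ and $\alpha\in\R$ has density
\begin{equation}\label{prior}
\pi(\theta\mid s,\alpha)=I(s,\alpha)^{-1}\,L(\theta)^{-\alpha}\exp\sum_{j\in J}s_j\theta_j,
\end{equation}
where $I(s,\alpha)$ is the normalising constant. Let $\Pi$ be the set of $(s,\alpha)$ such that $\alpha>0$ and $s_j=\alpha\sum_{i\succeq j}r(i)$ for all $j\in J$, for some strictly positive probability table $r$. Liu and Massam take $r$ in the model, which we shall not need to assume. The next lemma is a case of Theorem 1 of Diaconis and Ylvisaker (1979), and we include a direct proof.

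\begin{lemma}\label{proper}
If $(s,\alpha)\in\Pi$, then $I(s,\alpha)<\infty$.
\end{lemma}

\begin{proof}
Put $m=\min_iP_\theta(i)$ and $\varepsilon=\alpha\min_ir(i)>0$. By \eqref{model}, the function to be integrated is $\prod_iP_\theta(i)^{\alpha r(i)}$, which is at most $m^\varepsilon$. By \eqref{mobius} applied to $P_\theta$, we have $|\theta_j|\le2^{|V|}\log(1/m)$ for all $j$. Hence $m^\varepsilon\le\exp(-\varepsilon2^{-|V|}\max_j|\theta_j|)$, which is integrable.
\end{proof}

\section{The induced prior on the cell probabilities}

We first study the map $\theta\mapsto p$ for an arbitrary hierarchical model. We then state the induced prior for graphical models and for hierarchical models in turn.

\subsection{The change of variables}

\begin{lemma}\label{jacobian}
For every $\theta\in\R^J$,
\begin{equation}\label{jac}
\det\frac{dp}{d\theta}=p_\emptyset\cdot\prod_{j\in J}p_j\cdot K.
\end{equation}
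\end{lemma}

\begin{proof}
For $t>0$, the table $tP_\theta$ has total $t$ and coordinates $z=tp_\emptyset(\theta)$, $x=tp(\theta)$. The map $(t,\theta)\mapsto(t,tp(\theta))$, whose Jacobian is $t^{|J|}\det(dp/d\theta)$, is therefore the composition
\[
(t,\theta)\longmapsto(z,\theta)\longmapsto(z,x)\longmapsto(T(z,x),x).
\]
The first and last maps change a single coordinate, so their Jacobians are $\partial z/\partial t=p_\emptyset$ and $\partial T/\partial z$. By \eqref{x}, the middle map is triangular when $J$ is listed in order of increasing $|j|$, so its Jacobian is $\prod_j\partial x_j/\partial\theta_j=\prod_jx_j$. Multiply the three and put $t=1$.
\end{proof}

This is all that the formula of Liu and Massam requires. To pass from the formula to the distribution of $p$, we must also know where $\theta\mapsto p$ is one to one. We call the open sets
\[
\Theta_+=\{\theta:K(\theta)>0\},\qquad\Theta_-=\{\theta:K(\theta)<0\}
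\]
the two \emph{branches}. The second may be empty.

\begin{lemma}\label{branches}
The set $\{K=0\}$ has Lebesgue measure zero, and $\theta\mapsto p$ is a diffeomorphism of each branch $\Theta_\pm$ onto an open set $\Omega_\pm$.
\end{lemma}

\begin{proof}
By \eqref{K}, $K=-\sum_ia(S(i))w_\theta(i)$ is a polynomial in the $e^{\theta_j}$. Its constant term comes from the cells whose support contains no member of $\cD$. Each of them contributes $1$, and the baseline cell is one of them. The polynomial is thus nonzero, and $\{K=0\}$ is a null set.

Suppose that $\theta\ne\theta'$ give the same $p$. By \eqref{mobius} their baseline probabilities differ, say $p_\emptyset<p'_\emptyset$. The convex function $T(\cdot,p)$ equals $1$ at both points, so $K(\theta)\le0\le K(\theta')$. Hence the map is one to one on each branch. Its Jacobian \eqref{jac} does not vanish there, and the inverse function theorem applies.
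\end{proof}

On a given branch, $p_\emptyset$, $K$ and all the $P_\theta(i)$ are therefore smooth functions of $p$.

\subsection{The induced prior when $G$ is arbitrary}

Let $\cU$ be the family of nonempty $H\subseteq V$ for which the induced subgraph $G_H$ is disconnected or nondecomposable. The following known fact serves only to remove zero terms from \eqref{K}. It is proved in the Appendix.

\begin{lemma}\label{chordal}
In the graphical model of $G$, if $H$ is nonempty and $H\notin\cU$, then $a(H)=0$.
\end{lemma}

\begin{theorem}\label{graphical}
Consider the graphical model of an arbitrary undirected graph $G$, and let $(s,\alpha)\in\Pi$. Put
\begin{equation}\label{alphas}
\alpha_j=\sum_{k\in J,\;k\succeq j}(-1)^{|k|-|j|}s_k\quad(j\in J),\qquad
\alpha_\emptyset=\alpha+\sum_{k\in J}(-1)^{|k|}s_k.
\end{equation}
Outside the null set $\{K=0\}$, the conjugate prior expressed in terms of $p$ is
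\begin{equation}\label{induced}
\pi^p:=\frac{\pi(\theta\mid s,\alpha)}{\det(dp/d\theta)}
=\frac{K^{-1}}{I(s,\alpha)}\;p_\emptyset^{\alpha_\emptyset-1}\prod_{j\in J}p_j^{\alpha_j-1},
\end{equation}
where
\begin{equation}\label{Kgraph}
K=1-\frac1{p_\emptyset}\sum_{H\in\cU}a(H)\sum_{i:\,S(i)=H}P_\theta(i).
\end{equation}
The image under $\theta\mapsto p$ of the prior restricted to $\Theta_\pm$ has Lebesgue density $|\pi^p|$ on $\Omega_\pm$, evaluated on that branch. The distribution of $p$ is the sum of these two measures.
\end{theorem}

\begin{proof}
The prior is proper by Lemma \ref{proper}. Substitute \eqref{mobius}, with $(z,x)=(p_\emptyset,p)$, and $L(\theta)=1/p_\emptyset$ into \eqref{prior}. Collecting the powers of each probability gives
\[
\pi(\theta\mid s,\alpha)=I(s,\alpha)^{-1}\,p_\emptyset^{\alpha_\emptyset}\prod_{j\in J}p_j^{\alpha_j}.
\]
Division by \eqref{jac} gives \eqref{induced}. The assertions on measures follow from Lemma \ref{branches} and the change of variables formula on each branch. Finally, \eqref{K} reduces to \eqref{Kgraph} by Lemma \ref{chordal} and $a(\emptyset)=-1$.
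\end{proof}

\subsection{The induced prior for a general hierarchical model}

\begin{theorem}\label{hierarchical}
For every hierarchical model and every $(s,\alpha)\in\Pi$, the conclusions of Theorem \ref{graphical} hold with \eqref{Kgraph} replaced by \eqref{K}, or equivalently by
\begin{equation}\label{Khier}
K=\frac1{p_\emptyset}\Big(1-\sum_{i\ne0}P_\theta(i)\sum_{D\in\cD,\;D\subseteq S(i)}\ \sum_{C\in\cD,\;C\subseteq D}(-1)^{|D\setminus C|}\Big).
\end{equation}
\end{theorem}

\begin{proof}
Only the last sentence of the preceding proof used the graph. In \eqref{Khier} the sum over $C$ equals $(-1)^{|D|-1}$, so the sum over $D$ equals $a(S(i))+1$. Since $1-\sum_{i\neq0}P_\theta(i)=p_\emptyset$, the expressions \eqref{Khier} and \eqref{K} agree.
\end{proof}

\begin{remark}
The right-hand sides of \eqref{alphas}--\eqref{Kgraph} are those of Theorem 4.1 of Liu and Massam (2006). Their Theorem 4.2 has \eqref{Khier} without the factor $1/p_\emptyset$. The saturated model shows that this factor is needed: the expression in parentheses then equals $p_\emptyset$, whereas the induced prior is the Dirichlet distribution, for which $K=1$.
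\end{remark}

\section{Properties of the induced prior}

\subsection{The number of branches}

\begin{prop}\label{number}
If $a(H)\le0$ for all $H\subseteq V$, then $K\ge1$, the map $\theta\mapsto p$ is one to one, and \eqref{induced} is itself the density of $p$. Otherwise $\Omega_+=\Omega_-$, so that both branches contribute at every point of this set. A graphical model falls under the first case if and only if $G$ is complete.
\end{prop}

\begin{proof}
In the first case every cell contributes a nonnegative amount to \eqref{K}, and the baseline cell contributes $1$. Thus $\Theta_+=\R^J$, and Lemma \ref{branches} and Theorem \ref{hierarchical} apply.

In the second case, let $p\in\Omega_+\cup\Omega_-$. The function $T(\cdot,p)$ takes the value $1$ with nonzero derivative, so $T(z_0,p)<1$ for some $z_0$. It tends to infinity at both ends of $(0,\infty)$, since \eqref{T} contains the term $z$ and a negative power of $z$. It therefore equals $1$ at some $z_-<z_0$ and some $z_+>z_0$. By convexity its derivative is negative at $z_-$ and positive at $z_+$. The tables with coordinates $(z_\pm,p)$ are then of the form $P_\theta$ with $\theta\in\Theta_\pm$, so $p\in\Omega_+\cap\Omega_-$.

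If $G$ is complete, then $a(H)=0$ for all $H\ne\emptyset$. If not, then $a(H)=1$ for any pair $H$ of nonadjacent vertices.
\end{proof}

The first case also includes unsaturated models. For three variables with all two-factor interactions and no three-factor interaction, $a(V)=a(\emptyset)=-1$ and $a$ vanishes elsewhere.

\subsection{An example with two branches}

Take two independent binary variables which equal $1$ with probabilities $u$ and $v$, and let $s_1=s_2=1$, $\alpha=2$. Then $I(s,\alpha)=1$, and $(u,v)$ is uniform on the unit square under the prior. We have $\alpha_1=\alpha_2=1$, $\alpha_\emptyset=0$ and
\[
p_1=u(1-v),\qquad p_2=v(1-u),\qquad p_\emptyset K=(1-u)(1-v)-uv=1-u-v.
\]
Thus \eqref{induced} equals $1/(1-u-v)$, which is negative on half of the square. The reflection $(u,v)\mapsto(1-v,1-u)$ preserves $p$ and exchanges the branches, and each branch has mass $1/2$. The density of $p$ is
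\[
\frac{2}{\sqrt{(1-p_1-p_2)^2-4p_1p_2}},\qquad p_1,p_2>0,\quad\sqrt{p_1}+\sqrt{p_2}<1.
\]
Neither the absolute value nor the sum can therefore be omitted from Theorem \ref{graphical}.

\section{Conclusion}

With the free entries held fixed, every entry of a log-linear table is proportional to an integer power of the baseline entry. The derivative of the sum of these powers is the factor $K$ by which the induced conjugate prior departs from the Dirichlet form. The convexity of the same sum limits the change of variables to two branches.

\section{References}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{2mm}

Baker, S.G. (1994). The multinomial-Poisson transformation. {\it The Statistician}, {\bf 43}, 495--504.

Birch, M.W. (1963). Maximum likelihood in three-way contingency tables. {\it J. Roy. Statist. Soc. B}, {\bf 25}, 220--233.

Dawid, A.P. and Lauritzen, S.L. (1993). Hyper Markov laws in the statistical analysis of decomposable graphical models. {\it Ann. Statist.}, {\bf 21}, 1272--1317.

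Diaconis, P. and Ylvisaker, D. (1979). Conjugate priors for exponential families. {\it Ann. Statist.}, {\bf 7}, 269--281.

Fulkerson, D.R. and Gross, O.A. (1965). Incidence matrices and interval graphs. {\it Pacific J. Math.}, {\bf 15}, 835--855.

Klusowski, J.M. and Wu, Y. (2018). Estimating the number of connected components in a graph via subgraph sampling. arXiv:1801.04339.

Lauritzen, S.L. (1996). {\it Graphical Models}. Oxford University Press.

Letac, G. and Massam, H. (2012). Bayes factors and the geometry of discrete hierarchical loglinear models. {\it Ann. Statist.}, {\bf 40}, 861--890.

Liu, J. and Massam, H. (2006). The conjugate prior for discrete hierarchical log-linear models. arXiv:math/0609100.

Massam, H., Liu, J. and Dobra, A. (2009). A conjugate prior for discrete hierarchical log-linear models. {\it Ann. Statist.}, {\bf 37}, 3431--3467.

\endgroup

\section{Appendix}

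\subsection{Proof of Lemma \ref{chordal}}

The count below is classical; see for instance Klusowski and Wu (2018, \S4.1). We use the standard characterization of decomposable, that is chordal, graphs: they are the graphs whose vertices can be numbered so that the earlier neighbours of each vertex form a complete set, possibly empty (Fulkerson and Gross, 1965; Lauritzen, 1996, Chapter 2).

Number the vertices $\gamma_1,\ldots,\gamma_h$ of $G_H$ in this way, and let $N_l$ be the set of earlier neighbours of $\gamma_l$. The complete sets with last vertex $\gamma_l$ are the sets $B\cup\{\gamma_l\}$ with $B\subseteq N_l$. Hence
\[
a(H)+1=\sum_{l=1}^h\sum_{B\subseteq N_l}(-1)^{|B|}=\#\{l:N_l=\emptyset\}.
\]
Now add the vertices one at a time. If $N_l$ is empty, $\gamma_l$ starts a new connected component. Otherwise $N_l$, being complete, lies in a single component, and the number of components does not change. So $a(H)+1$ is the number of components of $G_H$, which is $1$. \hfill$\Box$

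\end{document}
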